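# Counting k-distance sets in normed planes by peeling the convex hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanepoel proved that a $k$-distance set in a normed plane has at most $(k+1)^2$ points, and that this bound is attained exactly when the unit ball is a parallelogram. We give a short elementary proof based on the identity $(k+1)^2=4k+(k-1)^2$. At most $4k$ points lie on the boundary of the convex hull, and the remaining points miss the two largest distances. The equality case follows from the triangle inequality in one quadrilateral. We also give short proofs of his higher-dimensional bounds, and improve the general one to $O_d(k^d)$.

## 1. Known results and what is new

A subset of a real normed space is a *$k$-distance set* if exactly $k\ge1$ nonzero distances occur between its points. Swanepoel [8] conjectured that in dimension $d$ such a set has at most $(k+1)^d$ points, with equality only if the unit ball is a parallelotope. The case $k=1$ is due to Petty [6], building on Danzer and Grünbaum [2]. The main theorem of [8] settles the planar case.

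**Theorem A** ([8, Theorem 3]). *A $k$-distance set in a normed plane has at most $(k+1)^2$ points. A $k$-distance set of this size exists if and only if the unit ball is a parallelogram.*

To my knowledge, the proof in [8] is the only one in the literature for general norms. Balaji et al. [1] treat the taxicab plane. Swanepoel's proof has four stages.

1. Choose an Auerbach basis, and adjust it so that every segment in the unit circle lies in one quadrant.
2. Remove suitable boundary rays from two quadrants, obtaining two partial orders.
3. Inject the set into $\{0,\dots,k\}^2$ using heights in these orders.
4. In the case of equality, determine the distances along a chain. Then apply the equality case of the Brunn–Minkowski–Lyusternik inequality for compact sets, followed by Groemer's theorem on convex bodies tiled by smaller homothetic copies.

**The new proof** is in Section 2. It shares with the old one only the choice of an Auerbach basis, and any such basis works without adjustment. It needs no partial orders, no case analysis of segments in the unit circle, no volumes, and no cited theorem.

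Sections 3 and 4 are not needed for Theorem A. They give short proofs of the other two cardinality bounds in [8], the second in a stronger form.

**Theorem B** ([8, Theorem 1]). *If the unit ball of a $d$-dimensional normed space is a parallelotope, then a $k$-distance set has at most $(k+1)^d$ points. This is tight.*

**Theorem C.** *A $k$-distance set in any $d$-dimensional normed space has at most*
$$\min\bigl\{2^{kd},\;2^{d^2(d+2)}(k+1)^d\bigr\}$$
*points.*

Theorem 5 of [8] gives $\min\{2^{kd},(k+1)^{(11^d-9^d)/2}\}$. Its second term was improved to $(k+1)^{5^{d+o(d)}}$ by Swanepoel [9], and to $k^{O(3^dd)}$ for $k>1$ by Polyanskii [7]. The second bound in Theorem C appears to be new. Its exponent $d$ is optimal, so the conjectured bound holds up to a factor depending only on $d$.

The exact conjecture for $d\ge3$ is not settled here. I also do not treat the separate variants [8, Theorems 2 and 4] about distances from a single point.

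**Notation.** Put
$$\Delta(S)=\{\|x-y\|:x,y\in S\}.$$
This set contains $0$ unless $S$ is empty, so a $k$-distance set has $|\Delta(S)|=k+1$. We work with finite sets. This loses nothing, since a uniform bound on the finite subsets of a set bounds the set itself.

## 2. Proof of Theorem A

### Coordinates

Take as a basis two unit vectors $e_1,e_2$ that maximize $|\det(e_1,e_2)|$. This is Auerbach's classical choice. For $z=(s,t)$, maximality gives
$$\|z\|\ge\frac{|\det(e_1,z)|}{|\det(e_1,e_2)|}=|t|=\|(0,t)\|.$$
So the convex function $s\mapsto\|(s,t)\|$ has a minimum at $0$, and does not decrease as $s$ moves away from $0$. The same holds for the other coordinate. Hence
$$\|u+w\|\ge\|u\|\quad\text{whenever $u,w$ lie in the same closed quadrant.}\tag{1}$$

### The boundary

**Lemma 1.** *Let $S$ be a finite, non-collinear $k$-distance set in a normed plane. At most $4k$ points of $S$ lie on the boundary of $\operatorname{conv}S$. If exactly $4k$ do, the unit ball is a parallelogram.*

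*Proof.* Walk once counterclockwise around the boundary, stepping from each point of $S$ on it to the next. The direction of the steps turns monotonically through one full turn. The walk therefore splits into four consecutive arcs, possibly empty, whose steps have directions in
$$[0,\tfrac\pi2),\qquad[\tfrac\pi2,\pi),\qquad[\pi,\tfrac{3\pi}2),\qquad[\tfrac{3\pi}2,2\pi).$$

We claim that along each arc $p_0,\dots,p_r$ the distance from $p_0$ strictly increases. Property (1) is preserved by quarter turns of the coordinates, so it suffices to consider the first arc. For $1\le j<r$, put $u=p_j-p_0$ and $v=p_{j+1}-p_j$. Both are nonzero and lie in the closed first quadrant. Either $v$ has two positive coordinates, or $v$ is horizontal, in which case so are all earlier steps of the arc, and hence so is $u$. Either way, $v-\varepsilon u$ lies in the closed first quadrant for small $\varepsilon>0$. By (1),
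$$\|u+v\|=\|(1+\varepsilon)u+(v-\varepsilon u)\|\ge(1+\varepsilon)\|u\|>\|u\|.$$
This proves the claim. Thus each arc has at most $k$ steps, and there are at most $4k$ boundary points.

Suppose there are exactly $4k$, and scale $S$ to have diameter $2$. Each arc has $k$ steps, so the distance between its ends is the largest distance, $2$. Let $q_1,q_2,q_3,q_4$ be the ends of the arcs in cyclic order. The chords $q_1q_3$ and $q_2q_4$ meet, and we put the origin at a common point. With indices modulo $4$,
$$\|q_i\|+\|q_{i+1}\|\ge\|q_i-q_{i+1}\|=2,\qquad \|q_i\|+\|q_{i+2}\|=\|q_i-q_{i+2}\|\le2.$$
Summing over $i$ shows that all these inequalities are equalities. So every $\|q_i\|=1$, and the four points are $a,b,-a,-b$, where $\|a\|=\|b\|=1$ and $\|a\pm b\|=2$. For $s\ge t\ge0$,
$$s+t\ \ge\ \|sa\pm tb\|\ \ge\ s\|a\pm b\|-(s-t)\|b\|\ =\ s+t.$$
The same holds with $a$ and $b$ exchanged. Hence $\|sa+tb\|=|s|+|t|$ for all real $s,t$, and the unit ball is the parallelogram with vertices $\pm a,\pm b$. ∎

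### The interior

**Lemma 2.** *Let $S$ be a finite set in a normed space, and let $x,y$ be interior points of $\operatorname{conv}S$, possibly equal. Then at least two elements of $\Delta(S)$ exceed $\|x-y\|$.*

*Proof.* The point $x$ can be moved farther from $y$ within $\operatorname{conv}S$, and the convex function $\|\cdot-y\|$ attains its maximum on $\operatorname{conv}S$ at a point of $S$. So some $x'\in S$ has $\|x'-y\|>\|x-y\|$. Likewise, since $y$ is interior, some $y'\in S$ has $\|x'-y'\|>\|x'-y\|$. This proves the lemma when $y\in S$, since both larger distances then belong to $\Delta(S)$. ∎

We use the lemma only with $x,y\in S$, and it is to be read with that hypothesis. For arbitrary interior points $x,y$, the same argument gives
$$\|x-y\|<\operatorname{diam}S.\tag{2}$$

### The count

We prove $|S|\le m^2$, where $m=|\Delta(S)|$, by induction on $|S|$. The empty set is trivial. If $S$ is collinear, the distances from an end point are distinct, so $|S|\le m$.

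Otherwise $m\ge2$. By Lemma 1, at most $4(m-1)$ points of $S$ lie on the boundary of $\operatorname{conv}S$. By Lemma 2, the set $I$ of remaining points of $S$ has $|\Delta(I)|\le m-2$. By induction,
$$|S|\le4(m-1)+(m-2)^2=m^2.$$

If $|S|=m^2$ with $m=k+1\ge2$, then $S$ is not collinear and has exactly $4k$ boundary points. By Lemma 1, the unit ball is a parallelogram. Conversely, such a plane is isometric to $\ell_\infty^2$, where $\{0,\dots,k\}^2$ is a $k$-distance set with $(k+1)^2$ points. This proves Theorem A. ∎

**Remark.** If the unit ball is not a parallelogram, Lemma 1 saves one point in each layer. The same induction then gives $|S|\le(k+1)^2-\lceil k/2\rceil$.

## 3. Proof of Theorem B

Here we peel off one face at a time. We may assume that the space is $\ell_\infty^d$. For nonempty $T\subseteq S$, let $w_i(T)$ be the difference between the largest and smallest $i$-th coordinates in $T$, and put
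$$m_i(T)=\bigl|\Delta(S)\cap[0,w_i(T)]\bigr|\le k+1.$$

We show by induction that $|T|\le\prod_i m_i(T)$. This is clear for a single point. Otherwise choose $i$ with $w_i(T)=\operatorname{diam}T$, which is a positive element of $\Delta(S)$. Let $T'$ consist of the points of $T$ with largest $i$-th coordinate, and let $T''=T\setminus T'$. Both sets are nonempty, and
$$m_i(T')=1,\qquad m_i(T'')\le m_i(T)-1.$$
No other $m_j$ increases on passing to a subset. Adding the bounds for $T'$ and $T''$ gives the bound for $T$.

Thus $|S|\le(k+1)^d$, and $\{0,\dots,k\}^d$ attains this. ∎

## 4. Proof of Theorem C

### The bound $2^{kd}$

We average over the half-size copies used by Danzer and Grünbaum [2]. Passing to the affine hull, assume that $U=\operatorname{int}\operatorname{conv}S$ is nonempty. The sets $\frac12(x+U)$, for $x\in S$, lie in $U$, and each has volume $2^{-d}\operatorname{vol}U$. So there is $T\subseteq S$ with $|T|\ge2^{-d}|S|$ such that the sets $\frac12(x+U)$, for $x\in T$, have a common point.

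For $x,y\in T$ we then have $x-y\in U-U$, so $\|x-y\|<\operatorname{diam}S$ by (2). Hence $T$ has at most $k-1$ nonzero distances. Induction on $k$, starting from a single point when $k=0$, gives $|S|\le2^{kd}$.

### The bound $2^{d^2(d+2)}(k+1)^d$

We repeatedly pass to a large subset of a sphere, as in Erdős [3] and Polyanskii [7]. The new step is to fix an approximate supporting functional as well, so that each round uses up a dimension.

Let $\varepsilon=2/(2^{d+2}-1)$, and let $F$ be a maximal $\varepsilon$-separated subset of the dual unit sphere. The open balls of radius $\varepsilon/2$ about its points are disjoint and lie in the ball of radius $1+\varepsilon/2$. Hence
$$|F|\le(1+2/\varepsilon)^d=2^{d(d+2)}=:N.$$

For each $v\ne0$, choose a functional $g_v$ of norm $1$ with $g_v(v)=\|v\|$, and choose $f_v\in F$ within distance $\varepsilon$ of $g_v$. Then $f_v(v)\ge(1-\varepsilon)\|v\|$. Moreover,
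$$\|v\|=\|w\|\ \text{ and }\ f_v=f_w\quad\Longrightarrow\quad|f_v(w-v)|\le\varepsilon\|w-v\|.\tag{3}$$
Indeed, $g_v(w-v)\le0\le g_w(w-v)$, and $f_v$ is within $\varepsilon$ of both $g_v$ and $g_w$.

Put $M=kN$, and suppose that $|S|>1+M+\dots+M^d$. Let $S_0=S$. For $i=1,\dots,d+1$, choose $y_i\in S_{i-1}$ and classify the other points $x\in S_{i-1}$ by the pair
$$\bigl(\|x-y_i\|,\ f_{x-y_i}\bigr).$$
Let $S_i$ be a largest class. There are at most $M$ classes, so $|S_i|\ge(|S_{i-1}|-1)/M$. It follows that $|S_i|>1+M+\dots+M^{d-i}$ for $i\le d$, and that $S_{d+1}$ contains a point $z$.

Put $v_i=(z-y_i)/\|z-y_i\|$ and $\varphi_i=f_{z-y_i}$. Then $\varphi_i(v_i)\ge1-\varepsilon$, and $|\varphi_i(v_j)|\le1$ for all $j$. For $j>i$, both $z$ and $y_j$ lie in $S_i$, so (3) gives $|\varphi_i(v_j)|\le\varepsilon$.

The $d+1$ vectors $v_j$ satisfy a relation $\sum_j a_jv_j=0$ with $\sum_j|a_j|=1$. Write $s_i=\sum_{j\le i}|a_j|$, with $s_0=0$. Applying $\varphi_i$ to the relation gives
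$$(1-\varepsilon)|a_i|\le s_{i-1}+\varepsilon(1-|a_i|).$$
Thus $|a_i|\le s_{i-1}+\varepsilon$, that is, $s_i\le2s_{i-1}+\varepsilon$. Therefore
$$1=s_{d+1}\le(2^{d+1}-1)\varepsilon<1,$$
a contradiction. We conclude that
$$|S|\le\sum_{i=0}^d(kN)^i\le N^d(k+1)^d=2^{d^2(d+2)}(k+1)^d.\qquad∎$$

Theorem C implies [8, Theorem 5] for all $k$ and $d$. Since $k+1\ge2$, the last bound is at most $(k+1)^{d(d+1)^2}$. For $d\ge2$ we have
$$d(d+1)^2\le d\cdot10^{d-1}\le\tfrac12(11^d-9^d),$$
and for $d=1$ the bound $k+1$ is trivial.

## Attribution

Two ideas in Section 2 have Euclidean precedents. Moser [5] used the growth of distances along a short convex arc. The link between the largest distances and the outer convex layers appears in work on large distances, such as [4, 10]. The use of an Auerbach basis for this problem is from [8].
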